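\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\pp}{\mathfrak{p}}

\title[Optimal Degree Bounds for Semi-Invariants]{Optimal Degree Bounds for Semi-Invariants of Special Biserial Algebras}
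\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be an irreducible component of a representation space, let $r(a)$ be the generic rank of the arrow $a$ on $Z$, and put $N=\sum_a\binom{r(a)+1}{2}$. For acyclic gentle algebras, Carroll and Weyman showed that the semi-invariants on $Z$ form a semigroup ring with generators in degree at most $2N$ and relations in degree at most $8N$. We lower the second bound to $4N$ and bound the $p$-th syzygies by $4pN$. We prove these bounds, together with the semigroup structure and the bound on generators, for all special biserial algebras, in any characteristic and with oriented cycles allowed. Acyclic gentle algebras attain each bound up to an additive constant.
\end{abstract}
\maketitle

\section{Introduction}
Special biserial algebras, which include string algebras and gentle algebras, are tame algebras whose indecomposable modules are completely known \cite{BR,WW}. Their representation spaces are usually reducible, so one studies semi-invariants one component at a time. Kra\'skiewicz and Weyman \cite{KW} found toric rings among the rings of semi-invariants of a family of gentle algebras. Carroll and Weyman \cite{CW} extended this to all gentle algebras without oriented cycles, and bounded the degrees of the generators and relations. Later work determined fields of rational invariants \cite{CC}, and showed in characteristic zero that the components of the moduli spaces of a special biserial algebra are products of projective spaces \cite{CCKW}. A moduli space involves only the multiples of a single weight, whereas we are concerned with the whole ring.

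Let $k$ be an algebraically closed field of any characteristic, let $A=kQ/I$ be finite-dimensional, and let $Z$ be an irreducible component of $\Rep_A(\beta)$. Write $r(a)$ for the generic rank of the arrow $a$ on $Z$, and put
\[
\SI(Z)=k[Z]^{\SL(\beta)},\qquad N=\sum_{a\in Q_1}\binom{r(a)+1}{2}.
\]
The main theorem of \cite{CW} says that for acyclic gentle $A$, the ring $\SI(Z)$ is a semigroup ring with generators in degree at most $2N$ and relations in degree at most $8N$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $A$ be a string algebra. Then $R=\SI(Z)$ is a normal affine semigroup ring. Let $S$ be the polynomial ring on a minimal set of homogeneous generators of $R$.
\begin{itemize}
\item[a.] The generators have degree at most $2N$.
\item[b.] The relations have degree at most $4N$. More generally, $\Tor_p^S(R,k)$ vanishes in degrees above $4pN$ for every $p$.
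\item[c.] $\Tor_i^R(k,k)$ vanishes in degrees above $2iN$ for every $i$.
\end{itemize}
\end{theorem}

None of the coefficients $2$, $4p$, $2i$ can be lowered, even for the algebras of \cite{CW}. In fact the bounds are exact up to additive constants, whose best values we do not determine.

\begin{theorem}\label{thm:sharp}
For each $p\geq1$ there are an acyclic gentle algebra, a constant $N_0$, and components $Z$ with $N$ arbitrarily large, such that $R=\SI(Z)$ has a minimal generator of degree at least $2(N-N_0)$ and a minimal $p$-th syzygy of degree at least $4p(N-N_0)$. Moreover, for every $i$, $\Tor_i^R(k,k)$ is non-zero in a degree at least $2i(N-N_0)$.
\end{theorem}

The relations of a special biserial algebra need not be homogeneous, so $\SI(Z)$ need not be graded by degree. The bounds persist in the following form.

\begin{theorem}\label{thm:biserial}
Let $A$ be special biserial. Then $\SI(Z)$ is a normal affine semigroup ring, generated by restrictions of homogeneous polynomials of degree at most $2N$. Let $S$ be the polynomial ring on these generators, graded by these degrees. Then $\SI(Z)$ has a free $S$-resolution whose $p$-th term has a basis in degrees at most $4pN$, and whose differentials do not raise degrees. In particular, the ideal of relations is generated in degree at most $4N$.
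\end{theorem}

In \cite{CW} the bounds are also asserted for acyclic string algebras, on the ground that their rings of semi-invariants are quotients of those of gentle algebras. A quotient can have new relations, however, and in positive characteristic a semi-invariant need not lift. We compute $\SI(Z)$ directly, by restricting semi-invariants to a family of sums of string and band modules. This replaces the use of varieties of complexes \cite{DCS}. For a string algebra it identifies $\SI(Z)$ with the ring of a \emph{face} of the semigroup of \cite{CW}. The degree bounds then follow from a theorem on the homology of arbitrary matching semigroups.

Section \ref{sec:prelim} recalls the modules over special biserial algebras. In section \ref{sec:flows} we attach a semigroup to a family of such modules, and in section \ref{sec:SI} we prove the restriction theorem. Section \ref{sec:proj} treats the projective-injective modules that arise from binomial relations. Section \ref{sec:matching}, which can be read independently, contains the theorem on matching semigroups. The three theorems above are deduced in section \ref{sec:bounds}.

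\section{Preliminaries}\label{sec:prelim}
Quivers are finite, $ta$ and $ha$ are the tail and head of an arrow $a$, and paths are composed like maps. The ideal $I$ is admissible.

\begin{definition}
The algebra $A=kQ/I$ is \emph{special biserial} if
\begin{itemize}
\item[a.] at most two arrows start, and at most two arrows end, at each vertex;
\item[b.] for each arrow $a$, at most one path $ba$ and at most one path $ac$ of length two lie outside $I$.
\end{itemize}
It is a \emph{string algebra} if in addition $I$ is generated by paths. It is \emph{gentle} if these paths can be taken of length two and, for each arrow $a$, at most one path $ba$ and at most one path $ac$ of length two lie in $I$.
\end{definition}

Let $A$ be special biserial. Following \cite{BR}, we give each vertex $x$ two \emph{sides} $(x,+)$ and $(x,-)$, and place each end of each arrow on a side. We do this so that a side carries at most one tail and at most one head, and so that $ba\in I$ whenever the head of $a$ and the tail of $b$ share a side. This is possible because the non-zero compositions at $x$ form a partial matching between incoming and outgoing arrows. Write $\out(x,s)$ and $\inn(x,s)$ for the arrows with tail and head on $(x,s)$, when they exist. Conversely, for an acyclic quiver with sides, the paths $\out(x,s)\inn(x,s)$ generate an ideal with gentle quotient. Sides play the part of the colors of \cite{CW}.

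\subsection{Representation Spaces}
Fix vector spaces $V_x$ of dimension $\beta_x$. The variety $\Rep_A(\beta)$ is the closed subset of $\Rep_Q(\beta)=\prod_a\Hom(V_{ta},V_{ha})$ defined by $I$, with its reduced structure. The group $\GL(\beta)=\prod_x\GL(V_x)$ acts on it.

\begin{definition}
A \emph{diagram} is a finite quiver $\Gamma$ with a morphism to $Q$, subject to two conditions. We call its arrows \emph{edges}. The vertices of $\Gamma$ inherit sides from $Q$, and the first condition is that each side of each vertex carries at most one end of an edge. The connected components of $\Gamma$ are then \emph{lines} and \emph{cycles}. The second condition is that no cycle has a non-trivial automorphism. Isomorphisms are always taken over $Q$.
\end{definition}

Write $\Gamma_x$ and $\Gamma_a$ for the fibers over $x\in Q_0$ and $a\in Q_1$, and $\Gamma_1$ for the set of all edges. Suppose that $|\Gamma_x|=\beta_x$ for all $x$, and identify $\Gamma_x$ with a basis of $V_x$. For $z\in k^{\Gamma_1}$, define $M(z)\in\Rep_Q(\beta)$ as follows: $M(z)_a$ sends $te$ to $z_e\cdot he$ for each $e\in\Gamma_a$, and kills the other basis vectors. The edges over $a$ have distinct tails and distinct heads, so $M(z)_a$ has generic rank $|\Gamma_a|$.

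\begin{theorem}[\cite{BR,WW}]\label{thm:BR}
An indecomposable module over a special biserial algebra is of one of the following kinds.
\begin{itemize}
\item[i.] A string module, which is $M(1,\dotsc,1)$ for a line.
\item[ii.] A band module, obtained from a cycle by placing $k^m$ at each vertex, an invertible Jordan block on one edge, and identity maps on the others.
\item[iii.] A non-uniserial projective-injective module. It is $M(z)$ for a cycle $C$ formed by two directed paths $C^+,C^-$ with common endpoints, and any $z$ with non-zero coordinates such that
\begin{equation}\label{eq:proj}
\prod_{e\in C^+}z_e=\kappa_C\prod_{e\in C^-}z_e.
\end{equation}
Here $\kappa_C\neq0$ is the coefficient of a binomial relation in $I$.
\end{itemize}
For the lines and cycles occurring in (i) and (ii), $M(z)$ is an $A$-module for every $z$. Modules of kind (iii) do not occur over string algebras.
\end{theorem}

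We call the cycles in (ii) \emph{band cycles} and those in (iii) \emph{projective cycles}. No cycle is of both kinds. For a diagram made of components as in the theorem, let $L\subset k^{\Gamma_1}$ be defined by the equations \eqref{eq:proj} of its projective cycles.

\begin{proposition}\label{prop:components}
Every irreducible component $Z$ of $\Rep_A(\beta)$ is the closure of $\GL(\beta)\cdot M(L)$ for such a diagram, and $r(a)=|\Gamma_a|$.
\end{proposition}
\begin{proof}
There are finitely many such diagrams of dimension $\beta$. Each $L$ is irreducible and contains points with all coordinates non-zero. The closures of the sets $\GL(\beta)\cdot M(L)$ cover $\Rep_A(\beta)$, by theorem \ref{thm:BR} and because diagonalizable matrices are dense in $\GL_m$.
\end{proof}

\subsection{Semi-Invariants}
Put $\SL(\beta)=\prod_x\SL(V_x)$. A \emph{rank sequence} is a map $r:Q_1\to\N$ with $r(\out(x,s))+r(\inn(x,s))\leq\beta_x$ for every side, where missing arrows count as zero. For any diagram, $a\mapsto|\Gamma_a|$ is a rank sequence.

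\begin{definition}
Let $U(\beta,r)$ be the semigroup of families $u=(u_{a,j})$ of non-negative integers, with $a\in Q_1$ and $1\leq j\leq r(a)$, such that
\begin{equation}\label{eq:U}
u_{\out(x,+),\,j}+u_{\inn(x,+),\,\beta_x-j}=u_{\out(x,-),\,\beta_x-j}+u_{\inn(x,-),\,j}
\end{equation}
for all $x\in Q_0$ and $1\leq j<\beta_x$. Undefined terms are zero. Put $\deg u=\sum_{a,j}j\,u_{a,j}$. A \emph{face} is a subsemigroup defined by the vanishing of some of the coordinates.
\end{definition}

This is the semigroup $\Lambda_{SI}$ of \cite{CW}, where $u_{a,j}$ is the number of columns of height $j$ in the partition attached to $a$. We use the next result only for theorem \ref{thm:sharp}.

\begin{theorem}[\cite{CW}]\label{thm:CW}
Suppose that $Q$ is acyclic and that $I$ is generated by the paths $\out(x,s)\inn(x,s)$. If $r$ is a maximal rank sequence, then the conditions $\rank M_a\leq r(a)$ define an irreducible component $Z$ of $\Rep_A(\beta)$ with generic ranks $r$, and $\SI(Z)\cong k[U(\beta,r)]$ as graded rings.
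\end{theorem}

\section{Combinatorics: The Semigroup of Flows}\label{sec:flows}
Fix a diagram $\Gamma$ of dimension $\beta$. For $n\in\R^{\Gamma_1}$, a vertex $v$ of $\Gamma$ and a sign $s$, put
\[
w_s(n,v)=\begin{cases}
n_e&\text{if the tail of $e$ lies on side $s$ of $v$,}\\
-n_e&\text{if the head of $e$ lies on side $s$ of $v$,}\\
0&\text{if that side is empty.}
\end{cases}
\]
Let $\partial n(v)=w_+(n,v)+w_-(n,v)$ and $|n|=\sum_en_e$.

\begin{definition}
A \emph{flow} is a vector $n\in\R_{\geq0}^{\Gamma_1}$ such that $\partial n$ takes a constant value $\theta_x$ on each fiber $\Gamma_x$. We write $\Sigma$ for the semigroup of integral flows.
\end{definition}

Deleting the edges on which all flows vanish does not change $\Sigma$. We call the resulting diagram the \emph{reduction} of $\Gamma$. It carries an integral flow that is positive on every edge. For the rest of this section we assume that $\Gamma$ is reduced.

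\begin{lemma}\label{lem:rigid}
Let $n$ be a flow that is positive on all edges of the components $C$ and $C'$. If edges $e\in C$ and $e'\in C'$ lie over the same arrow and $n_e=n_{e'}$, then there is an isomorphism $C\to C'$ taking $e$ to $e'$.
\end{lemma}
\begin{proof}
Call vertices $v\in C$ and $v'\in C'$ twins if they lie over the same vertex of $Q$ and $w_s(n,v)=w_s(n,v')$ for one sign $s$. Since $n$ is a flow, this then holds for both signs. The tails of $e$ and $e'$ are twins. The sign of $w_s(n,v)$ tells whether side $s$ of $v$ carries a tail, a head or nothing, and the side then determines the arrow of $Q$. So twins have corresponding edges with equal values of $n$, and the other ends of these edges are again twins.

Hence reading $C$ from $e$ and $C'$ from $e'$, in both directions, gives the same word in the arrows and their inverses. If the word is finite, it gives the isomorphism. Otherwise $C$ and $C'$ are cycles. They have no non-trivial automorphisms, so the length of each is the least period of the word, and they are again isomorphic.
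\end{proof}

Choose a direction around each cycle $C$, compatibly with isomorphisms. Let $c_C\in\Z^{\Gamma_1}$ be $+1$ on the edges of $C$ that follow this direction, $-1$ on its other edges, and $0$ elsewhere. These vectors span the kernel of $\partial$. Let $W$ be the product of symmetric groups that permutes isomorphic cycles. It acts on $\Sigma$.

Enumerate each isomorphism class of cycles as $C_1,\dotsc,C_m$, and identify its members. The restrictions of a flow $n$ to them have the same image under $\partial$, so
\[
n|_{C_j}-n|_{C_{j+1}}=\eta_j(n)\,c_{C_j}\qquad(1\leq j<m)
\]
for linear functions $\eta_j$ that are integral on $\Sigma$. We suppress the class from the notation.

\begin{definition}
Let $F$ be the semigroup of all $n\in\Sigma$ with $\eta_j(n)\geq0$ for every class and every $j$.
\end{definition}

Every $W$-orbit in $\Sigma$ meets $F$ exactly once. Put $\rho(a)=|\Gamma_a|$.

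\begin{lemma}\label{lem:sorted}
The edges over each arrow $a$ can be numbered $e(a,1),\dotsc,e(a,\rho(a))$ so that an element $n\in\Sigma$ lies in $F$ if and only if it is \emph{sorted}, meaning that
\[
n_{e(a,1)}\geq\dotsb\geq n_{e(a,\rho(a))}\geq0\qquad\text{for all }a.
\]
\end{lemma}
\begin{proof}
Let $F^\circ$ be the convex set of flows that are positive on all edges and have all $\eta_j>0$. To see that it is non-empty, average a positive flow over $W$ and add small multiples of the $c_C$. The closure of $F^\circ$ contains $F$.

Let $e\neq e'$ lie over the same arrow, and suppose that $n_e=n_{e'}$ for some $n\in F^\circ$. Lemma \ref{lem:rigid} gives an isomorphism of their components taking $e$ to $e'$. These components cannot be cycles: a cycle has no non-trivial automorphism, and $n$ takes different values on corresponding edges of distinct isomorphic cycles. So they are lines. On a line $n$ is determined by $\partial n$, and hence $n_e=n_{e'}$ for every flow.

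Thus each difference $n_e-n_{e'}$ either vanishes identically on $F^\circ$ or has constant sign there. Number the edges by decreasing values of one element of $F^\circ$. Then all elements of $F$ are sorted. Conversely, each $\eta_j$ is a difference $n_e-n_{e'}$ that is positive on $F^\circ$. So $e$ precedes $e'$, and $\eta_j$ is non-negative on sorted flows.
\end{proof}

Put $u_{a,j}(n)=n_{e(a,j)}-n_{e(a,j+1)}$, where the last term is zero for $j=\rho(a)$.

\begin{proposition}\label{prop:face}
The map $n\mapsto u(n)$ identifies $F$ with a face of $U(\beta,\rho)$, and $\deg u(n)=|n|$.
\end{proposition}
\begin{proof}
The map is a bijection from sorted integral vectors to families of non-negative integers, and the formula for the degree is immediate. For sorted $n$ and $x\in Q_0$, list the numbers $w_s(n,v)$, $v\in\Gamma_x$, as $\lambda^s_1\geq\dotsb\geq\lambda^s_{\beta_x}$. Then
\[
\lambda^s_j-\lambda^s_{j+1}=u_{\out(x,s),\,j}(n)+u_{\inn(x,s),\,\beta_x-j}(n).
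\]
So the equations \eqref{eq:U} at $x$ say that $\lambda^+_j+\lambda^-_{\beta_x+1-j}$ does not depend on $j$. This holds for $n\in F$, because $w_-=\theta_x-w_+$ on $\Gamma_x$.

Let $J$ be the set of coordinates $u_{a,j}$ that vanish on all of $F$. Choose $n^*\in F$ on which all other coordinates are positive; it is positive on every edge. Let $n$ be a sorted integral vector such that $u(n)$ satisfies \eqref{eq:U} and vanishes on $J$. For edges over the same arrow, $n^*_e\geq n^*_{e'}$ implies $n_e\geq n_{e'}$. Hence, for $v,v'\in\Gamma_x$,
\[
w_s(n^*,v)\geq w_s(n^*,v')\quad\Longrightarrow\quad w_s(n,v)\geq w_s(n,v').
\]
List $\Gamma_x$ as $v_1,\dotsc,v_{\beta_x}$ so that $w_+(n^*,\cdot)$ weakly decreases. Then $w_-(n^*,\cdot)$ weakly increases, and the same two statements hold for $n$. So $\partial n(v_j)=\lambda^+_j+\lambda^-_{\beta_x+1-j}$, which does not depend on $j$. Thus $n$ is a sorted integral flow, and $n\in F$.
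\end{proof}

\section{Semi-Invariant Functions on a Family of Modules}\label{sec:SI}
Now let $\Gamma$ be any diagram of dimension $\beta$. The group $W$, the semigroup $F$ and the numbering of the edges refer to its reduction. We regard $k[\Sigma]$ as the span of the monomials $z^n$, $n\in\Sigma$, in the coordinate ring $k[z]$ of $k^{\Gamma_1}$.

Let $T$ be the group of diagonal matrices in $\SL(\beta)$. It preserves the family $M(z)$, and $k[z]^T=k[\Sigma]$. Let $C$ and $C'$ be distinct isomorphic cycles of the reduction; they are also components of $\Gamma$. Consider the linear map that sends each $v\in C$ to the corresponding $v'\in C'$, sends $v'$ to $-v$, and fixes the other basis vectors. It lies in $\SL(\beta)$, and it acts on $M(z)$ by exchanging the coordinates of $C$ and $C'$. Let $H\subset\SL(\beta)$ be generated by $T$ and these maps. Then
\[
k[z]^H=k[\Sigma]^W.
\]
The orbit sums $\sigma_n=\sum_{n'\in Wn}z^{n'}$, for $n\in F$, form a basis of this ring.

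For a class of cycles $C_1,\dotsc,C_m$, put $\zeta_j=z^{c_{C_j}}$, and let $\varepsilon_j$ be the $j$-th elementary symmetric function of $\zeta_1,\dotsc,\zeta_m$. For $n\in F$ define
\[
\pi_n=z^n\prod_{\text{classes}}\ \prod_{j=1}^{m-1}\Bigl(\frac{\varepsilon_j}{\zeta_1\dotsm\zeta_j}\Bigr)^{\eta_j(n)}.
\]

\begin{lemma}\label{lem:basis}
The $\pi_n$ form a basis of $k[\Sigma]^W$. They are homogeneous of degree $|n|$, and $\pi_n\pi_{n'}=\pi_{n+n'}$. Hence $k[\Sigma]^W\cong k[F]$.
\end{lemma}
\begin{proof}
The product formula holds because the $\eta_j$ are linear. Let $\hat n$ be the $W$-invariant flow obtained from $n$ by copying, in each class, its values on $C_m$ to all the $C_j$. Then $\pi_n=z^{\hat n}\prod\prod_j\varepsilon_j^{\eta_j(n)}$, which is $W$-invariant and homogeneous. In each of its monomials, the exponent vector on $C_j$ lies on the segment between $n|_{C_m}$ and $n|_{C_1}$. So $\pi_n\in k[\Sigma]^W$.

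Products of elementary symmetric functions expand unitriangularly in monomial symmetric functions, for the dominance order. Therefore the $\pi_n$ expand unitriangularly in the $\sigma_n$, and they form a basis in each degree.
\end{proof}

\begin{example}
For the Kronecker quiver with arrows $a,b$ and $\beta=(2,2)$, let $\Gamma$ consist of two cycles of length two. Flows satisfy $n_a+n_b=n'_a+n'_b$. The semigroup $F$ is free, and its generators give $z_az'_a$, $z_bz'_b$ and $z_az'_b+z_bz'_a$. These are the restrictions of the coefficients of the determinant of the pencil spanned by $M_a$ and $M_b$.
\end{example}

The functions $m_n$ in the next proof are modelled on the functions $m_\lambda$ of \cite{CW}. We need only their leading terms.

\begin{proposition}\label{prop:onto}
The restriction map $f\mapsto f(M(z))$ sends $k[\Rep_Q(\beta)]^{\SL(\beta)}$ onto $k[\Sigma]^W$, preserving degrees.
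\end{proposition}
\begin{proof}
The image lies in $k[z]^H=k[\Sigma]^W$. It does not involve the edges deleted in the reduction, so we may assume that $\Gamma$ is reduced. Fix $n\in F$. For $l\geq1$ put
\[
E(a,l)=\{e\in\Gamma_a\mid n_e\geq l\},\qquad \nu(a,l)=|E(a,l)|.
\]
Choose a volume form on each $V_x$. It gives $\SL(V_x)$-isomorphisms $\bigwedge^jV_x\cong\bigwedge^{\beta_x-j}V_x^*$. For $M\in\Rep_Q(\beta)$ consider the tensors
\[
{\textstyle\bigwedge^{\nu}}M_a\in{\textstyle\bigwedge^{\nu}}V_{ta}^*\otimes{\textstyle\bigwedge^{\beta_{ha}-\nu}}V_{ha}^*,\qquad\nu=\nu(a,l)>0.
\]
We distribute their factors among slots $(x,s,l)$, with $(x,s)$ a side and $l\in\Z$. If $a=\out(x,s)=\inn(x',s')$, the two factors of the tensor indexed by $(a,l)$ go to the slots $(x,s,l)$ and $(x',s',1-l)$. A slot left empty receives $1$ if $l\geq1$, and the volume form if $l\leq0$. In every case, the slot $(x,s,l)$ holds an exterior power of $V_x^*$ whose exponent is the size of
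\[
B(x,s,l)=\{v\in\Gamma_x\mid w_s(n,v)\geq l\}.
\]
Because $n$ is an integral flow, $B(x,+,l)$ and $B(x,-,\theta_x+1-l)$ are complementary in $\Gamma_x$. So the wedge product contracts these two slots to a scalar, invariantly under $\SL(V_x)$. All but finitely many of these contractions pair $1$ with the volume form. Performing all of them defines an $\SL(\beta)$-invariant polynomial $m_n$, homogeneous of degree $|n|$.

Now evaluate at $M(z)$. The tensor $\bigwedge^\nu M(z)_a$ is a sum over the $\nu$-element subsets $E\subset\Gamma_a$. The term of $E$ is $\pm\prod_{e\in E}z_e$ times the basis tensor indexed by the set of tails of $E$ and the complement of its set of heads. So $m_n(M(z))$ is a sum, with coefficients in $\{0,\pm1\}$, over all choices of one such subset for each $(a,l)$. Choosing the subsets $E(a,l)$ puts the basis vector indexed by $B(x,s,l)$ in each slot. This choice contributes $\pm z^n$.

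Give $z_{e(a,j)}$ the weight $j$. Since $n$ is sorted, $E(a,l)$ consists of the first $\nu(a,l)$ edges over $a$. Hence every other choice contributes a monomial of strictly larger weight. As $m_n(M(z))$ lies in $k[\Sigma]^W$, it equals $\pm\sigma_n$ plus a combination of the $\sigma_{n'}$ for which $n'\in F$, $|n'|=|n|$ and $z^{n'}$ has larger weight. By descending induction on the weight, every $\sigma_n$ is in the image.
\end{proof}

\begin{theorem}\label{thm:string}
Let $Z$ be an irreducible component of a representation space of a string algebra, and let $\Gamma$ be as in proposition \ref{prop:components}. Restriction gives an isomorphism of graded rings
\[
\SI(Z)\cong k[\Sigma]^W\cong k[F],
\]
and $F$ is a face of $U(\beta,r)$.
\end{theorem}
\begin{proof}
Here $L=k^{\Gamma_1}$. Restriction maps $\SI(Z)$ into $k[z]^H$. Since $\GL(\beta)$ acts on $\SI(Z)$ through a torus, this ring is a direct sum of weight spaces. Non-zero weight vectors have non-zero restrictions, because $\GL(\beta)\cdot M(L)$ is dense in $Z$. Different weights remain different on the diagonal matrices in $\GL(\beta)$, which preserve $M(L)$. So restriction is injective. It is surjective by proposition \ref{prop:onto}. Now apply lemma \ref{lem:basis} and proposition \ref{prop:face}, noting that $\rho\leq r$.
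\end{proof}

\section{Projective-Injective Summands}\label{sec:proj}
Let $A$ be special biserial, and let $Z$, $\Gamma$ and $L$ be as in proposition \ref{prop:components}. The group $H$ preserves $M(L)$. As in the last proof, restriction embeds $\SI(Z)$ in $k[L]^H$. We rescale one coordinate on each projective cycle, in the same way on isomorphic cycles, so that all $\kappa_C$ become $1$. This only multiplies each $\pi_n$ by a non-zero constant.

Let $\Dd_1,\dotsc,\Dd_q$ be the isomorphism classes of projective cycles in the reduction of $\Gamma$, and put $c_l=\sum_{C\in\Dd_l}c_C$. Let $F_0$ be the set of $n\in F$ that take equal values on corresponding edges of isomorphic projective cycles. It is defined by the vanishing of some of the $\eta_j$, each of which is a sum of coordinates $u_{a,j}$. So $F_0$ is a face of $U(\beta,r)$. Let $\overline F$ be its image in the torsion-free group $\Z^{\Gamma_1}/\sum_l\Z c_l$.

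\begin{proposition}\label{prop:biserial}
We have $\SI(Z)=k[L]^H\cong k[\overline F]$, and this ring is normal. The natural surjection $k[F_0]\to k[\overline F]$ is given by $\pi_n\mapsto\pi_n|_L$.
\end{proposition}
\begin{proof}
The ring $k[L]$ has a basis of monomials, where $z^n=z^{n'}$ exactly when $n-n'$ is an integral combination of the vectors $c_C$ of the projective cycles. The $T$-invariant monomials are the classes of elements of $\Sigma$. If two flows in one class differ on a projective cycle, then their sum is positive on it, so that cycle belongs to the reduction.

Each class in $\Sigma$ contains a flow that agrees on isomorphic projective cycles: copy its values from one cycle to the others. This flow is unique modulo $\sum_l\Z c_l$. Hence permutations of projective cycles act trivially on $k[L]^T$. The functions $\sigma_n|_L$, for $n$ in a set of representatives of $\overline F$ in $F_0$, therefore form a basis of $k[L]^H$.

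For $n\in F_0$, only band cycles contribute to the product defining $\pi_n$. So $\pi_n|_L$ depends only on the image of $n$ in $\overline F$. The triangularity in lemma \ref{lem:basis} shows that these functions also form a basis of $k[L]^H$. They come from $\SI(Z)$ by proposition \ref{prop:onto}.

Finally, $L$ is a product of an affine space and hypersurfaces \eqref{eq:proj}, which are smooth in codimension one. So $k[L]$ is normal, and hence so is $k[L]^H$.
\end{proof}

\begin{lemma}\label{lem:gamma}
For each $l$ there are $\gamma_l^+,\gamma_l^-\in F_0$ with $\gamma_l^+-\gamma_l^-=c_l$, such that
\begin{itemize}
\item[a.] $u_{a,j}(\gamma_l^\pm)\leq2$ for all $a$ and $j$;
\item[b.] $n-\gamma_l^-\in F_0$ whenever $n$ and $n+c_l$ lie in $F_0$.
\end{itemize}
\end{lemma}
\begin{proof}
We work in the reduction and drop the index $l$. Take any $n$ with $n,n+c\in F_0$. Such elements exist: take a large multiple of an element of $F_0$ that is positive on every edge. The flow $n^\circ=n+c/2$ is sorted. Its values lie in $\N+\frac12$ on the cycles of $\Dd$, and in $\N$ elsewhere.

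Call the set of copies of one edge in the cycles of $\Dd$ a \emph{bundle}. The flow $n^\circ$ is constant on each bundle. By lemma \ref{lem:rigid}, it takes different values on different bundles over the same arrow. In particular, the edges of a bundle are consecutive in the numbering. Let $\Xi_a$ be the set of values of $n^\circ$ on the bundles over $a$. For $e\in\Gamma_a$ put
\[
\gamma^-_e=\#\{\xi\in\Xi_a\mid\xi<n_e\},\qquad
\gamma^+_e=\#\{\xi\in\Xi_a\mid\xi<n_e+c_e\}.
\]
Equivalently, $\gamma_e^\pm$ is the number of bundles over $a$ that come entirely after $e$, increased by one if $c_e=\pm1$. This description does not involve $n$. It shows that $\gamma^+-\gamma^-=c$ and that (a) holds.

We check that $\gamma^-$ is a flow. Fix $x$, and let $\Xi^s$ be the set of values $w_s(n^\circ,v)$ for the vertices $v\in\Gamma_x$ on cycles of $\Dd$. Then $\Xi^s=\Xi_{\out(x,s)}\cup(-\Xi_{\inn(x,s)})$ and $\Xi^-=\theta_x-\Xi^+$. For every $v\in\Gamma_x$,
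\[
w_s(\gamma^-,v)=\#\{\xi\in\Xi^s\mid\xi<w_s(n,v)\}-|\Xi_{\inn(x,s)}|.
\]
For $s=+$ and $s=-$, the first terms count the elements of $\Xi^+$ below and above the integer $w_+(n,v)$. Their sum is $|\Xi^+|$. So $\partial\gamma^-(v)$ does not depend on $v\in\Gamma_x$, and $\gamma^-$ and $\gamma^+$ are flows.

The set $\Xi_a$ consists of distinct positive half-integers. Hence, over each arrow, $\gamma^-_e$ and $n_e-\gamma^-_e$ are non-negative, non-decreasing functions of $n_e$. So $\gamma^-$ and $n-\gamma^-$ are sorted and agree on isomorphic projective cycles. By lemma \ref{lem:sorted} they lie in $F_0$. The same argument, applied to $n+c$, shows that $\gamma^+\in F_0$.
\end{proof}

\begin{proposition}\label{prop:regular}
The binomials $f_l=\pi_{\gamma_l^+}-\pi_{\gamma_l^-}$, $1\leq l\leq q$, form a regular sequence that generates the kernel of $k[F_0]\to\SI(Z)$.
\end{proposition}
\begin{proof}
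The $c_l$ have disjoint supports. So two elements of $F_0$ with the same image in $\overline F$ are joined inside $F_0$ by steps $\pm c_l$. By lemma \ref{lem:gamma}, each step gives a binomial $\pi_{n+c_l}-\pi_n=\pi_{n-\gamma_l^-}f_l$. Thus the $f_l$ generate the kernel.

The $c_l$ are linearly independent elements of the group generated by $F_0$, so $\dim k[\overline F]=\dim k[F_0]-q$. The normal semigroup ring $k[F_0]$ is Cohen--Macaulay \cite{Ho}. The $f_l$ are homogeneous for a positive grading, obtained by giving the edges positive weights such that the two paths of each projective cycle have equal weight. Hence they form a regular sequence.
\end{proof}

\section{Matching Semigroups}\label{sec:matching}
The following definition is slightly more general than that of \cite{CW}, since a variable may occur twice in one equation.

\begin{definition}
Let $Y$ be a finite set of variables. Consider finitely many equations $f_j^+=f_j^-$, where each $f_j^\pm$ is a possibly empty sum of variables, and each variable occurs at most twice in the whole system. The set $U\subset\N^Y$ of solutions is called a \emph{matching semigroup}.
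\end{definition}

In \eqref{eq:U}, the variable $u_{a,j}$ occurs at most once for the tail of $a$ and at most once for its head. So $U(\beta,r)$ and all of its faces are matching semigroups. The goal of this section is the following theorem.

\begin{theorem}\label{thm:matching}
Let $U$ be a matching semigroup and $R=k[U]$. Let $S$ be the polynomial ring on the minimal generators of $U$. Let $u\in U$ and $y\in Y$.
\begin{itemize}
\item[a.] If $\Tor_i^R(k,k)_u\neq0$, then $u_y\leq2i$.
\item[b.] If $\Tor_p^S(R,k)_u\neq0$, then $u_y\leq4p$.
\end{itemize}
The same bounds hold for the values $f_j^\pm(u)$.
\end{theorem}

The case $i=1$ is the bound on generators in \cite{CW}. For circulations on a directed graph, a bound on relations in another grading, in terms of the dimension, is given in \cite{DJ}.

The proof has two steps. We first cut the variable $y$ in two, and degenerate the resulting semigroup ring to a ring with quadratic monomial relations. The routes used for this are alternating walks as in \cite{CW}. The way we select them is akin to the decompositions of flows into coherent routes in \cite{DKK,Be}. We then rejoin the two halves of $y$ by passing to a diagonal subalgebra, which we study by a Koszul filtration in the manner of \cite{CTV,Bl}. Both steps use the same device.

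\begin{definition}
A \emph{rule} on a finite set of variables builds words letter by letter, where each letter \emph{uses} one variable. It declares certain non-empty words \emph{finished}, and these are not extended. For each unfinished word, beginning with the empty one, it specifies a finite totally ordered set of letters that may be appended. Finished words are ordered lexicographically. For a word $P$, the vector $u(P)$ counts the uses of each variable.

The \emph{greedy procedure} for a vector $u$ starts from the empty word. While the word is unfinished, it appends the least permitted letter whose variable $y$ has so far been used fewer than $u_y$ times. If it does not get stuck, it produces a finished word $g(u)$.
\end{definition}

\begin{lemma}\label{lem:greedy}
If $g(u)$ is defined, it is the least finished word $P$ with $u(P)\leq u$. For each finished word $P$ there is a set of variables $J(P)$ such that, for every non-negative integral vector $u'$,
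\[
g(u(P)+u')=P\quad\Longleftrightarrow\quad g(u(P))=P\text{ and $u'$ vanishes on $J(P)$.}
\]
\end{lemma}
\begin{proof}
Suppose that $u(P)\leq u$ and $P\neq g(u)$. At the first position where these words differ, the letter of $P$ was available to the procedure, so it is the larger one.

Let $J(P)$ consist of the variables of those letters that, at some position of $P$, are permitted and smaller than the letter of $P$. The procedure for $u(P)+u'$ produces $P$ exactly when each such variable has been used up by the letters of $P$ before that position. This gives the equivalence.
\end{proof}

\subsection{Routes}
Think of each variable as an edge with two ends. Each occurrence of the variable in $f_j^s$ attaches one of its ends to the pair $(j,s)$, and the remaining ends are \emph{free}. Fix $y\in Y$. Replace it by two variables $y'$ and $y''$, each of which inherits one end of $y$ and has a new free end. This defines a matching semigroup $U'$ with
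\[
U=\{u\in U'\mid u_{y'}=u_{y''}\}.
\]

We define a rule on the variables of $U'$. A letter is a variable together with a choice of its initial end. Order the letters so that those with a free initial end come first. Any letter may begin a word. A letter ending at $(j,s)$ may be followed by any letter starting at $(j,-s)$. A word is finished if it starts and ends at free ends, or if it ends at some $(j,s)$ and starts at $(j,-s)$. We call the finished words \emph{routes}.

For a route $P$ we have $u(P)\in U'$. Each use of $y'$ or $y''$ accounts for a free end, and a route has at most two free ends. So
\begin{equation}\label{eq:two}
u(P)_{y'}+u(P)_{y''}\leq2.
\end{equation}

The greedy procedure does not get stuck on a non-zero $u\in U'$. Indeed, if its first letter does not start at a free end, then no variable in the support of $u$ has a free end. So any non-empty unfinished word that it builds ends at some $(j,s)$, and does not start at $(j,-s)$. This word has used more ends at $(j,s)$ than at $(j,-s)$. Since $f_j^+(u)=f_j^-(u)$, some variable with an end at $(j,-s)$ is still available.

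Let $\Pp$ be the set of routes $P$ with $g(u(P))=P$, and introduce an indeterminate $X_P$ of multidegree $u(P)$ for each of them. For $u\in U'$ put $P_1=g(u)$, $P_2=g(u-u(P_1))$, and so on, until nothing is left. By lemma \ref{lem:greedy}, these routes lie in $\Pp$ and satisfy $P_1\leq P_2\leq\dotsb$. The monomials
\[
\mu(u)=X_{P_1}X_{P_2}\dotsm\qquad(u\in U')
\]
are called \emph{normal}.

Say that two routes $P\leq P'$ in $\Pp$, possibly equal, \emph{conflict} if $u(P')$ does not vanish on $J(P)$. By lemma \ref{lem:greedy}, a monomial is normal if and only if it is not divisible by $X_PX_{P'}$ for a conflicting pair.

Order the monomials as follows: at the least route whose exponents differ, the larger exponent gives the larger monomial. This total order is compatible with multiplication. By the first part of lemma \ref{lem:greedy}, $\mu(u)$ is the largest monomial of multidegree $u$.

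Now fix the element $u\in U$ of theorem \ref{thm:matching}, and keep in $\Pp$ only the finitely many routes with $u(P)\leq u$. Define the \emph{charge} of $X_P$ to be $u(P)_{y'}-u(P)_{y''}$, and extend this additively to monomials. Let $B$ be the charge zero part of the ring
\[
k[X_P\mid P\in\Pp]\,/\,(X_PX_{P'}\mid P,P'\text{ conflict}).
\]
It is graded by $U$, and the normal monomials of charge zero form a basis.

\begin{lemma}\label{lem:degeneration}
$\dim\Tor_i^R(k,k)_u\leq\dim\Tor_i^B(k,k)_u$.
\end{lemma}
\begin{proof}
In multidegree $u$, the reduced bar complex of $R$ has a finite basis of symbols $[u_1|\dotsb|u_i]$, with $u_h\in U\setminus\{0\}$ and $\sum_hu_h=u$. The differential is the alternating sum of the symbols obtained by adding two adjacent entries. Label each symbol by the monomial $\mu(u_1)\dotsm\mu(u_i)$. Adding $u_h$ and $u_{h+1}$ leaves the label unchanged if $\mu(u_h)\mu(u_{h+1})$ is normal, and increases it otherwise. So the labels filter the complex. The associated graded complex is the reduced bar complex of $B$ in multidegree $u$, and the inequality follows.
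\end{proof}

\subsection{Blocks}
In this subsection, the \emph{$y$-degree} of a monomial of $B$ is the $y$-coordinate of its multidegree. For $J\subset\Pp$, let $\pp_J\subset B$ be the ideal spanned by the basis monomials that involve some $X_P$ with $P\in J$.

\begin{lemma}\label{lem:filtration}
For every $J$, the space $\Tor_i^B(B/\pp_J,k)$ vanishes in $y$-degrees above $2i$.
\end{lemma}
\begin{proof}
By \eqref{eq:two}, the charges of the $X_P$ lie in $\{0,\pm1,\pm2\}$. We define a second rule, whose letters and variables are the $X_P$. Its finished words, called \emph{blocks}, begin with some $X_P$ with $P\in J$. Their sequence of charges is, up to an overall sign, one of
\[
(0),\qquad(1,-1),\qquad(1,-2,1),\qquad(2,-2),\qquad(2,-1,-1).
\]
A letter is permitted if it continues one of these patterns. Letters are ordered as in $\Pp$, except that in the second position those whose charge is the negative of the first charge come before all others. By \eqref{eq:two}, every block has $y$-degree at most $2$.

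The greedy procedure does not get stuck on the exponent vector of a monomial in $\pp_J$. By symmetry, suppose that the first letter has positive charge. The total charge is zero, so a second letter exists. If the word begins with charges $(1,-2)$, then the monomial has no factor of charge $-1$, and by parity it has another factor of charge $1$. If the word begins with $(2,-1)$, then the monomial has no factor of charge $-2$, so it has another factor of charge $-1$.

Let $g_1<\dotsb<g_m$ be the blocks. We also regard them as elements of $B$, possibly zero. Let $I_h\subset B$ be the ideal generated by $g_1,\dotsc,g_h$, with $I_0=0$. A basis monomial lies in $I_h$ if and only if one of these blocks divides it, because the quotient is again normal and of charge zero. Hence $I_m=\pp_J$. By lemma \ref{lem:greedy}, the module $I_h/I_{h-1}$ has as a basis the basis monomials of $B$ whose greedy block is $g_h$.

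Suppose that this basis is non-empty. Let $J'$ consist of the routes whose variables lie in $J(g_h)$, together with the routes that conflict with a letter of $g_h$. By lemma \ref{lem:greedy} and the description of the normal monomials, the basis consists of the products $g_h\mu$, where $\mu$ is a basis monomial of $B$ outside $\pp_{J'}$. So $I_h/I_{h-1}$ is isomorphic to $B/\pp_{J'}$, shifted by a $y$-degree at most $2$.

We now use induction on $i$, for all $J$ at once. The case $i=0$ is clear. For $i\geq1$, the space $\Tor_i^B(B/\pp_J,k)$ embeds in $\Tor_{i-1}^B(\pp_J,k)$. By the filtration just constructed, the latter vanishes in $y$-degrees above $2(i-1)+2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:matching}]
We have $B/\pp_\Pp=k$, so (a) follows from lemmas \ref{lem:degeneration} and \ref{lem:filtration}.

Part (b) follows from (a) by an argument known for Koszul algebras \cite{Ke,ACI}. Consider the $U$-graded change of rings spectral sequence
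\[
E^2_{i,p}=\Tor_i^R(k,k)\otimes_k\Tor_p^S(R,k)\ \Longrightarrow\ \Tor^S_{i+p}(k,k).
\]
We use induction on $p$, the case $p=0$ being clear. Suppose that $E^2_{0,p}$ is non-zero in multidegree $u$. If some of it survives, then $\Tor_p^S(k,k)_u\neq0$. In that case $u$ is a sum of $p$ minimal generators, and $u_y\leq2p$ by (a). Otherwise $E^2_{i,p-i+1}$ is non-zero in multidegree $u$ for some $2\leq i\leq p+1$. Then
\[
u_y\leq2i+4(p-i+1)\leq4p.
\]

For the last assertion, replace the equation $f_j^+=f_j^-$ by $f_j^+=y$ and $y=f_j^-$, where $y$ is a new variable. This gives an isomorphic matching semigroup.
\end{proof}

\begin{example}\label{ex:sharp}
Fix $p\geq1$, and let $U_p$ be defined by
\[
\xi_{l,1}+\xi_{l,2}=\xi_{l,3}+\xi_{l,4}\quad(1\leq l\leq p),\qquad
y=\sum_{l=1}^p\sum_{j=1}^4\xi_{l,j}.
\]
The ring $k[U_p]$ is the tensor product of $p$ copies of
\[
k[X_1,X_2,X_3,X_4]/(X_1X_4-X_2X_3),
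\]
and each of its $4p$ generators has $y=2$. It is a complete intersection of $p$ quadrics, so it has a minimal $p$-th syzygy with $y=4p$. It is Koszul and not regular, so $\Tor_i^{k[U_p]}(k,k)$ is non-zero and has $y=2i$ for every $i$. Thus all the bounds of theorem \ref{thm:matching} are attained.
\end{example}

\section{Degree Bounds}\label{sec:bounds}
The passage from multidegrees to degrees is the inequality
\begin{equation}\label{eq:degree}
\deg u=\sum_{a\in Q_1}\sum_{j=1}^{r(a)}j\,u_{a,j}\leq N\cdot\max_{a,j}u_{a,j}\qquad(u\in U(\beta,r)).
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:main}]
By theorem \ref{thm:string}, $R\cong k[F]$ for a face $F$ of $U(\beta,r)$. The semigroup $F$ is the set of lattice points of a rational polyhedral cone, so it is finitely generated and normal. It is also a matching semigroup. Parts (b) and (c) now follow from theorem \ref{thm:matching} and \eqref{eq:degree}. Part (a) is the case $i=1$ of (c).
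\end{proof}

\begin{proof}[Proof of theorem \ref{thm:biserial}]
By proposition \ref{prop:biserial}, $\SI(Z)$ is a normal affine semigroup ring and a quotient of $k[F_0]$. Since $F_0$ is a face of $U(\beta,r)$, the bounds of theorem \ref{thm:main} hold for $k[F_0]$, with the same proof. Let $S$ be the polynomial ring on the minimal generators of $F_0$. By proposition \ref{prop:onto}, their images in $\SI(Z)$ are restrictions of homogeneous polynomials of degree at most $2N$.

Let $G$ be the minimal graded free $S$-resolution of $k[F_0]$. By lemma \ref{lem:gamma} and \eqref{eq:degree}, each binomial $f_l$ lifts to a binomial in $S$ whose terms have degree at most $2N$. Let $K$ be the Koszul complex on these lifts, where the $l$-th exterior generator is given the larger of the degrees of the two terms. By proposition \ref{prop:regular}, $G\otimes_SK$ is a free resolution of $\SI(Z)$. Its differentials do not raise degrees, and $G_i\otimes K_{p-i}$ has a basis in degrees at most $4iN+2(p-i)N\leq4pN$.
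\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sharp}]
We realize the semigroup $U_p$ of example \ref{ex:sharp} as a face of some $U(\beta,r)$, in such a way that the variable $y$ accounts for all of $N$ except a constant.

Introduce new variables for partial sums, so that each side of each equation of $U_p$ has at most two terms. Then $y$ occurs once and every other variable occurs twice. Mark each occurrence as incoming or outgoing, giving different marks to two occurrences on the same side of an equation.

Take one vertex for each equation, whose sides correspond to the two sides of that equation. For each variable other than $y$, join its two occurrences by a chain of three arrows through two new vertices. Orient the outer arrows according to the marks, and the middle arrow so that the chain is not a directed path. At each new vertex, put the two arrows on opposite sides. Attach one arrow at the occurrence of $y$, oriented according to its mark, and let $v$ be its other endpoint, a new vertex. Finally, add
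\[
v'\xrightarrow{\ d\ }v\xrightarrow{\ b'\ }x\overset{a}{\underset{b}{\rightrightarrows}}x'\xrightarrow{\ d'\ }x''.
\]
At $v$, the arrows $d$ and $b'$ share the side that is still empty. At $x$ and $x'$, the arrow $a$ lies on the side $+$ and the other arrows lie on the side $-$. The resulting quiver is acyclic. The paths of length two that pass through a single side define a gentle algebra, which depends only on $p$.

For $\ell\geq2$, put $\beta_x=\ell+1$, $\beta_{x'}=\ell$ and $\beta_{v'}=\beta_{x''}=1$. Give all other vertices dimension $2$. Put $r(a)=\ell$ and $r(b)=\ell-1$. Give each other arrow rank $1$ if it occurs in a relation, and rank $2$ otherwise. This is a rank sequence. It is maximal, since every arrow has an end on a side where the defining inequality is an equality. Moreover,
\[
N=\binom{\ell+1}{2}+\binom{\ell}{2}+N_0=\ell^2+N_0,
\]
with $N_0$ independent of $\ell$. By theorem \ref{thm:CW}, $r$ defines a component $Z$ with $\SI(Z)\cong k[U(\beta,r)]$.

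Consider the face of $U(\beta,r)$ on which $u_{d,1}=u_{d',1}=0$, and $u_{\alpha,2}=0$ for all arrows $\alpha\neq a,b$. On this face, the equations \eqref{eq:U} at the vertices of dimension $2$ make $u_{\alpha,1}$ constant along each chain and reproduce the equations of $U_p$, with $u_{b',1}=y$. The equations at $x$ and $x'$ become
\[
u_{a,1}=y,\qquad u_{a,j}=u_{b,\ell+1-j}\ \ (2\leq j\leq\ell),\qquad u_{a,j}=u_{b,\ell-j}\ \ (1\leq j<\ell).
\]
They say exactly that all $u_{a,j}$ and all $u_{b,j}$ equal $y$. So the face is isomorphic to $U_p$, and on it
\[
\deg u\geq\ell^2y=(N-N_0)\,y.
\]

In a multidegree belonging to a face, the bar complex and the Koszul complex on the minimal generators involve only elements of that face. Hence the generators, syzygies and Tor classes of example \ref{ex:sharp} occur for $\SI(Z)$ in the same multidegrees. Their degrees are at least $2(N-N_0)$, $4p(N-N_0)$ and $2i(N-N_0)$, respectively.
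\end{proof}

\end{document}
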